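\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\CMA}{\CC^\mathrm{MA}}
\newcommand{\boldr}{\mathbf{r}}
\newcommand{\boldx}{\mathbf{x}}
\newcommand{\boldy}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}[1]{\langle #1 \rangle}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Pure spinors and sector-stable polynomials%
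\thanks{\emph{2020 Mathematics Subject Classification.}
Primary: 32A60; Secondary: 14M15, 15A66, 15B48}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Purbhoo proved that the generating polynomial of the Pl\"ucker
coordinates of a subspace is stable exactly when the subspace is totally
nonnegative.  For every complex point of the Grassmannian, and more
generally for every pure spinor, we determine all open products of sectors
on which this polynomial has no zeros.  The criterion compares only the
phases of adjacent coefficients.  In particular, if the coefficients lie
in a sector of angle $\beta<\pi$, then there are no zeros with all
variables in the sector $|\arg z|<(\pi-\beta)/2$, whatever the degree.
As a special case, the generating polynomial of the Pfaffians of a
skew-symmetric matrix is Hurwitz stable if and only if the Pfaffians are
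nonnegative.  We also find the elements of the spin group that preserve
Hurwitz stability.  The proofs rest on a maximum principle on the Newton
polytope.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

A nonzero polynomial $f(\boldx)=f(x_1,\dots,x_n)\in\CC[\boldx]$ is
\defn{stable} if it does not vanish when all variables have positive
imaginary part, and \defn{Hurwitz stable} if it does not vanish when all
variables have positive real part.  By convention, the zero polynomial has
both properties.  For homogeneous polynomials the two notions agree.
More generally, one can ask that $f$ have no zeros in $\Gamma_\alpha^n$,
where
\[
  \Gamma_\alpha:=\{re^{\ii\phi}\mid r>0,\ |\phi|<\alpha/2\}
\]
is the sector of angle $\alpha$.  This is called \defn{sector stability},
and it has applications to sampling and counting \cite{AASV}.  General
background on stable polynomials can be found in \cite{COSW, Wagner}.

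We work in the space $\CMA[\boldx]$ of \defn{multiaffine} polynomials
\[
  f(\boldx)=\sum_{I\subset[n]}a_I\boldx^I\,,
  \qquad \boldx^I:=\prod_{l\in I}x_l\,.
\]
Suppose a point $V$ of the Grassmannian $\Gr(k,n)$ is spanned by the
columns of a complex $n\times k$ matrix $M$.  The maximal minors
$\det(M[I])$ are its \defn{Pl\"ucker coordinates}, and the polynomial
$\sum_{|I|=k}\det(M[I])\boldx^I$ is said to \defn{represent} $V$.  If $M$
can be chosen with all of these minors nonnegative, $V$ is
\defn{totally nonnegative}.  Our starting point is the following theorem.

\begin{theorem}[Purbhoo {\cite[Theorem 1.1]{Purbhoo}}]
\label{thm:purbhoo}
A polynomial representing $V\in\Gr(k,n)$ is stable precisely when $V$ is
totally nonnegative.
\end{theorem}

We extend this in two directions at once.  The half plane is replaced by
an arbitrary open region defined by conditions on the arguments of the
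variables, and the Grassmannian is replaced by the variety of pure
spinors.

The \defn{support} of $f$ is $\calB:=\{I\mid a_I\neq0\}$.  We call $f$
\defn{pure} if the sets in $\calB$ all have the same parity, and the
coefficients satisfy the \defn{Wick relations}
\begin{equation}
\label{eqn:wick}
  \sum_{j\in I\triangle J}(-1)^{|(I\triangle J)\cap[j-1]|}\,
  a_{I\triangle\{j\}}\,a_{J\triangle\{j\}}=0
  \qquad\text{for all $I,J\subset[n]$}\,.
\end{equation}
These are the equations of the pure spinors, which parameterize the
maximal isotropic subspaces of $\CC^{2n}$ \cite{Chevalley}; they are also
known as the matchgate identities \cite{CG}.  For homogeneous $f$ they
reduce to the Pl\"ucker relations, so any polynomial representing a point
of $\Gr(k,n)$ is pure.  The basic inhomogeneous example is
\begin{equation}
\label{eqn:pfaffian}
  \sum_{|I|\text{ even}}\Pf(A_I)\,\boldx^I\,,
\end{equation}
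where $A$ is a complex skew-symmetric $n\times n$ matrix, and $A_I$ is its
principal submatrix indexed by $I$ (see \cite{DW}).

Two sets $I,J$ are \defn{adjacent} if $|I\triangle J|=2$.  A
\defn{phase function} for $f$ is a choice of real numbers $\theta_I$,
$I\in\calB$, such that $a_I=|a_I|e^{\ii\theta_I}$.  Let $e_I\in\RR^n$ be
the indicator vector of $I$.  The \defn{Newton polytope} $P$ of $f$ is the
convex hull of $\{e_I\mid I\in\calB\}$, and for a nonempty face $F$ of $P$
we put $f_F:=\sum_{e_I\in F}a_I\boldx^I$.  Finally, for $\phi\in\RR^n$ and
$\Omega\subset\RR^n$, write $\phi(I):=\sum_{l\in I}\phi_l$ and
\[
  \calS(\Omega):=\{(r_1e^{\ii\phi_1},\dots,r_ne^{\ii\phi_n})
  \mid \boldr\in\RR_{>0}^n,\ \phi\in\Omega\}\,.
\]
When $\Omega$ is a box, $\calS(\Omega)$ is a product of sectors.

\begin{theorem}
\label{thm:main}
Let $f\in\CMA[\boldx]$ be a nonzero pure polynomial, and let
$\Omega\subset\RR^n$ be a nonempty connected open set.  The following are
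equivalent:
\begin{enumerate}
\item[(a)] $f$ has no zeros in $\calS(\Omega)$;
\item[(b)] $f$ has a phase function $\theta$ such that
\begin{equation}
\label{eqn:main}
  \big|\theta_I+\phi(I)-\theta_J-\phi(J)\big|<\pi
\end{equation}
for all $\phi\in\Omega$ and all adjacent $I,J\in\calB$;
\item[(c)] for each face $F$ of $P$ of dimension at most $2$, $f_F$ has no
zeros in $\calS(\Omega)$.
\end{enumerate}
\end{theorem}

The absolute values of the coefficients play no part in (b), and each
polynomial in (c) has at most four terms.  When all variables range over
the same sector, the criterion takes the following form.

\begin{corollary}
\label{cor:sector}
Let $f$ be a nonzero pure polynomial, and let $0<\alpha\leq\pi$.  Then $f$
has no zeros in $\Gamma_\alpha^n$ if and only if it has a phase function
with
\[
  |\theta_I-\theta_J|\leq\pi-\alpha
  \qquad\text{for all adjacent $I,J\in\calB$}\,.
\]
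In particular, $f$ is Hurwitz stable if and only if some nonzero scalar
multiple of $f$ has nonnegative coefficients.
\end{corollary}

Theorem~\ref{thm:purbhoo} is the case where $f$ is homogeneous and
$\alpha=\pi$.  To see what is gained on the Grassmannian, suppose the
Pl\"ucker coordinates of $V\in\Gr(k,n)$, $0<k<n$, lie in a closed sector of
angle $\beta<\pi$.  The elementary way to exclude zeros is to keep all
terms of $f$ in one half plane (the lopsidedness criterion of \cite{FJ}),
and this guarantees only the angle $\alpha=(\pi-\beta)/\min(k,n-k)$.
Corollary~\ref{cor:sector} gives $\alpha=\pi-\beta$.  This is best possible
for all $k$ and $n$, as $x_1\dotsm x_{k-1}(x_k+e^{\ii\beta}x_{k+1})$ shows.

For inhomogeneous polynomials, even the case $\alpha=\pi$ appears to be
new.  It says that \eqref{eqn:pfaffian} is Hurwitz stable if and only if
every $\Pf(A_I)$ is nonnegative.  Necessity is a case of the phase theorem
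of Choe, Oxley, Sokal and Wagner \cite[Theorem 6.2]{COSW}.  The closest
earlier result on sufficiency is the Heilmann--Lieb theorem \cite{HL},
which covers the pure polynomials that enumerate matchings of a planar
graph with nonnegative edge weights.  We assume no such representation.
Nonnegativity of Pfaffians has been studied recently in
\cite{BCE, DK, Johnson}.  Boretsky, Calvo Cortes and El Maazouz \cite{BCE}
found that, after a normalization of signs, it is strictly weaker than
total nonnegativity in Lusztig's sense.  Thus the method of
\cite{Purbhoo}, which produces every totally nonnegative point from
Lusztig's semigroup by taking limits, does not carry over directly.

Purbhoo also showed that a matrix $A$ is totally nonnegative exactly when
the operator $A_\#$ preserves stability \cite[Theorem 1.2]{Purbhoo}.  Here
$A_\#$ is the action of $A$ on the exterior algebra of $\CC^n$, identified
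with $\CMA[\boldx]$ by means of the monomial bases.  This too has a spinor
version.  Under the same identification, exterior multiplication and
contraction become the operators
\[
  \gamma_l^+\boldx^I=(-1)^{|I\cap[l-1]|}\boldx^{I\cup\{l\}}
  \quad(l\notin I)\,,\qquad
  \gamma_l^-\boldx^I=(-1)^{|I\cap[l-1]|}\boldx^{I\setminus\{l\}}
  \quad(l\in I)\,,
\]
which are zero on the remaining monomials.  Let $E$ be the span of these
$2n$ operators.  The \defn{even Clifford group} $G_n$ consists of the
invertible operators $T$ on $\CMA[\boldx]$ that preserve the parity of the
degree and satisfy $TET^{-1}=E$.  It is generated by the scalars and
$\mathrm{Spin}(2n,\CC)$, and it contains $A_\#$ for every $A\in\GL(n)$.

\begin{theorem}
\label{thm:operator}
For $T\in G_n$, the following are equivalent:
\begin{enumerate}
\item[(a)] some nonzero scalar multiple of $T$ has a nonnegative matrix in
the basis of monomials;
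\item[(b)] $T$ maps Hurwitz stable polynomials to Hurwitz stable
polynomials.
\end{enumerate}
\end{theorem}

The entries of $A_\#$ are the minors of $A$, including the empty minor
$1$, and $A_\#$ commutes with the substitution
$\boldx\mapsto\ii\boldx$.  So for $T=A_\#$ we recover the invertible case
of Purbhoo's result.

In Section~\ref{sec:pure} we collect some basic facts about pure
polynomials, and prove an identity which holds at their zeros.  In
Section~\ref{sec:newton} we turn this identity into a maximum principle,
and deduce Theorem~\ref{thm:main}, Corollary~\ref{cor:sector} and
Theorem~\ref{thm:operator}.  The argument does not use
Theorem~\ref{thm:purbhoo}.  Section~\ref{sec:misc} contains applications to
coamoebas, two-step flags, and spin systems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pure polynomials}
\label{sec:pure}

A small example shows how Theorem~\ref{thm:main} works, and why it is
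stated in terms of real numbers $\theta_I$ rather than angles modulo
$2\pi$.

\begin{example}
The polynomial $f(\boldx)=x_1x_2+x_2x_3-x_3x_4+x_1x_4$ represents a point of
$\Gr(2,4)$ which no rescaling of the variables makes totally nonnegative.
Its Newton polytope is a square.  Take
$\theta_{12}=\theta_{23}=\theta_{14}=0$ and $\theta_{34}=-\pi$.  The
inequalities \eqref{eqn:main} then read
\[
  0<\phi_3-\phi_1<\pi\,,\qquad 0<\phi_4-\phi_2<\pi\,,
\]
so $f$ should not vanish if $s=x_3/x_1$ and $t=x_4/x_2$ both lie in the
upper half plane.  Indeed, $f=0$ means $t=(s+1)/(s-1)$, and this map
exchanges the upper and lower half planes.

On the other hand, at the zero $(1,1,\ii,-\ii)$, the four terms of $f$ are
$1,\ii,-1,-\ii$.  Adjacent terms are only a right angle apart.  However,
they wind around the origin, so no phase function satisfies
\eqref{eqn:main} there.
\end{example}

The next lemma is standard; part (iii) is the familiar description of the
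edges of the polytope of an even delta-matroid \cite{BGW}.  We include the
short proof.

\begin{lemma}
\label{lem:basic}
Let $f$ be a nonzero pure polynomial.
\begin{enumerate}
\item[(i)] The polynomials $cf(\lambda_1x_1,\dots,\lambda_nx_n)$, for
$c,\lambda_1,\dots,\lambda_n\in\CC^\times$, are pure, and so is $f_F$ for
each face $F$ of $P$.
\item[(ii)] If $x_l$ occurs in every term of $f$, or in no term, then
$f|_{x_l=1}$ is pure as a polynomial in the other variables, taken in their
original order.
\item[(iii)] For $I,J\in\calB$, the vertices $e_I,e_J$ span an edge of $P$
if and only if $I$ and $J$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
The rescaling in (i) multiplies every term of \eqref{eqn:wick} by
$c^2\lambda^I\lambda^J$.  If $F$ is the face on which a linear functional
$\omega\in\RR^n$ takes its minimum value $d$, then
\begin{equation}
\label{eqn:limit}
  f_F(\boldx)=\lim_{t\to0^+}t^{-d}
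  f(t^{\omega_1}x_1,\dots,t^{\omega_n}x_n)\,,
\end{equation}
so $f_F$ is pure.  In (ii), the Wick relations for $f|_{x_l=1}$ are the
relations for $f$ in which $l$ belongs to both of $I,J$, or to neither,
respectively.

If $I,J\in\calB$ are adjacent, then $e_I,e_J$ lie on a square face of the
cube $[0,1]^n$.  By parity this square contains no other vertex of $P$, so
it meets $P$ in an edge.  Conversely, let $F$ be an edge of $P$, so that
$f_F$ has a two-element support $\{K,L\}$.  Pick $j\in K\triangle L$.  The
Wick relation for $f_F$ indexed by $K\triangle\{j\}$ and
$L\triangle\{j\}$ has the nonzero term $\pm a_Ka_L$.  It must have a second
nonzero term, and hence $K\triangle\{j,j'\}=L$ for some $j'\neq j$.
\end{proof}

We now come to the calculation on which everything else depends.  For
$g\in\CMA[\boldx]$ and $S\subset[n]$, let $g\ev{S}$ be the value of $g$ at
the point with $x_l=-1$ for $l\in S$, and $x_l=1$ for $l\notin S$.  We omit
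set braces in this notation, and write $\one=(1,\dots,1)$.

\begin{lemma}
\label{lem:key}
Let $g$ be a pure polynomial with $g(\one)=0$.  Put
\[
  u_l:=g\ev{[l]}\,,\qquad
  b_l:=\tfrac{\partial g}{\partial x_l}(\one)\,,\qquad
  h_l:=\tfrac{\partial^2g}{\partial x_l\partial x_{l+1}}(\one)\,.
\]
Then for $1\leq l\leq n-1$,
\begin{equation}
\label{eqn:threeterm}
  u_l\,g\ev{l,l+1}=u_{l-1}\,g\ev{l+1}+u_{l+1}\,g\ev{l}\,.
\end{equation}
If $b_1,\dots,b_n$ are nonzero, then
\begin{equation}
\label{eqn:energy}
  2\sum_{l=1}^{n-1}\frac{h_l}{b_lb_{l+1}}\,|u_l|^2
  =\sum_{l=1}^{n}\frac{|u_l-u_{l-1}|^2}{b_l}\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $u_0=g(\one)=0$, and by parity $u_n=\pm g(\one)=0$.  Write
$g=\sum a_I\boldx^I$, fix $S\subset[n]$, and for $0\leq j\leq n$ let
\[
  N_j:=u_j\,g\ev{[j]\triangle S}
  =\sum_{K,L\subset[n]}(-1)^{|(K\triangle L)\cap[j]|+|L\cap S|}\,a_Ka_L\,.
\]
Then $N_0=N_n=0$, and
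\[
  N_{j-1}-N_j=2\sum_{K,L\,:\,j\in K\triangle L}
  (-1)^{|(K\triangle L)\cap[j-1]|+|L\cap S|}\,a_Ka_L\,.
\]
Multiply \eqref{eqn:wick} by $2(-1)^{|J\cap S|}$ and sum over all $I,J$.
Substituting $K=I\triangle\{j\}$ and $L=J\triangle\{j\}$, we obtain
\[
  \sum_{j\notin S}(N_{j-1}-N_j)-\sum_{j\in S}(N_{j-1}-N_j)=0\,.
\]
These two sums add up to $N_0-N_n=0$, so both vanish.  For
$S=[l-1]\cup\{l+1\}$, the vanishing of the second says that
$N_l=N_{l-1}+N_{l+1}$, which is \eqref{eqn:threeterm}.

Since $g$ is multiaffine and $g(\one)=0$, we have $g\ev{l}=-2b_l$ and
$g\ev{l,l+1}=-2b_l-2b_{l+1}+4h_l$.  Thus \eqref{eqn:threeterm} can be
rewritten as
\[
  \frac{2h_l}{b_lb_{l+1}}\,u_l
  =\frac{u_l-u_{l-1}}{b_l}-\frac{u_{l+1}-u_l}{b_{l+1}}\,.
\]
Multiplying by $\overline{u_l}$ and summing by parts, using $u_0=u_n=0$,
gives \eqref{eqn:energy}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

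\section{Newton polytopes}
\label{sec:newton}

Our plan is to write $f=f_0+x_mf_1$ and to bound the angle between the two
summands by induction, a pattern of argument familiar from Barvinok's work
on partition functions \cite{Barvinok}.  The new ingredient is that for a
pure polynomial, this angle is extremized on the edges of the Newton
polytope.  To make sense of that statement, we use $P$ to compactify the
positive orthant.

Let $f\in\CMA[\boldx]$ be nonzero.  For a face $F$ of $P$ and
$\boldr\in\RR_{>0}^n$, let $\rho^F(\boldr)$ be the probability vector
indexed by $\calB$ whose $I$-th entry is proportional to $\boldr^I$ if
$e_I\in F$, and is zero otherwise.  Let
$\mu_F(\boldr):=\sum_I\rho^F_I(\boldr)e_I$ be its barycentre.  We need the
classical description of the nonnegative part of a projective toric
variety.

\begin{theorem}[see {\cite[Section 4.2]{Fulton}} and \cite{Sottile}]
\label{thm:moment}
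The map $\rho\mapsto\sum_I\rho_Ie_I$ is a homeomorphism from
$\{\rho^F(\boldr)\mid F\text{ a face of }P,\ \boldr\in\RR_{>0}^n\}$
onto $P$.  For each face $F$, the image of $\mu_F$ is the relative interior
of $F$.
\end{theorem}

Denote the inverse homeomorphism by $p\mapsto\rho(p)$, and define a
continuous function $\hat f:P\to\CC$ by $\hat f(p):=\sum_Ia_I\rho_I(p)$.
Then
\begin{equation}
\label{eqn:hat}
  \hat f(\mu_F(\boldr))\ \text{ is a positive multiple of }\ f_F(\boldr)\,.
\end{equation}
On the edge from $e_I$ to $e_J$, the function $\hat f$ traces out the line
segment from $a_I$ to $a_J$.  So if $\hat f$ has no zero on this edge, its
argument changes by less than $\pi$ along it.

Suppose $x_m$ occurs in some but not all terms of $f$, and write
$f=f_0+x_mf_1$, where $f_0,f_1$ do not involve $x_m$.  The two summands
correspond to the faces $P_0$ and $P_1$, where
$P_j:=\{p\in P\mid p_m=j\}$.  Let $P^*:=P\setminus(P_0\cup P_1)$.  For
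$p\in P^*$, condition $\rho(p)$ on the event $m\notin I$, or on the event
$m\in I$, and call the resulting barycentres $q_0(p)$ and $q_1(p)$.  The
maps $q_j:P^*\to P_j$ are continuous, and
\[
  q_j(\mu_F(\boldr))=\mu_{F\cap P_j}(\boldr)\,.
\]
For $p=\mu_P(\boldr)$ and $N=\sum_{I\in\calB}\boldr^I$, the definitions give
\begin{equation}
\label{eqn:split}
  f_0(\boldr)=N(1-p_m)\,\hat f(q_0(p))\,,\qquad
  r_mf_1(\boldr)=Np_m\,\hat f(q_1(p))\,.
\end{equation}

\begin{lemma}[Maximum principle]
\label{lem:max}
Suppose that $f$ is pure, and that $\hat f$ has no zeros on $P_0\cup P_1$.
Let $\Theta:P_0\cup P_1\to\RR$ be a continuous argument of $\hat f$, and
define $\delta:P^*\to\RR$ by
\[
  \delta(p):=\Theta(q_1(p))-\Theta(q_0(p))\,.
\]
Then $\delta$ has a maximum and a minimum, and each is attained on an edge
of $P$.
\end{lemma}

\begin{proof}
Complex conjugation preserves purity, so it is enough to treat the
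maximum.  By changing $r_m$, we can move any point $\mu_F(\boldr)\in P^*$
into the compact slice $p_m=\frac12$ without changing $q_0$ or $q_1$.  Hence
$\delta$ has a maximum value $M$.  Choose a point $\mu_F(\boldr)\in P^*$ at
which it is attained, with $\dim F$ as small as possible.  No vertex lies
in $P^*$, so we suppose that $\dim F\geq2$, and seek a contradiction.

Replacing $f$ by $f_F$ simply restricts $\hat f$, $q_j$ and $\delta$ to $F$.
By Lemma~\ref{lem:basic} we may therefore assume that $F=P$, and that every
variable occurs in some but not all terms of $f$.  Now $\delta<M$ at every
point of $P^*$ on a proper face of $P$.  Also $n\geq3$, because $\calB$
contains at least three sets of the same parity.

Write $\boldr\boldx=(r_1x_1,\dots,r_nx_n)$.  By \eqref{eqn:split}, $f_0$ and
$f_1$ have no zeros in $\RR_{>0}^n$, so we can define
\[
  g(\boldx):=x_m\frac{f_1(\boldr\boldx)}{f_1(\boldr)}
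  -\frac{f_0(\boldr\boldx)}{f_0(\boldr)}\,,
  \qquad
  w(\boldx):=x_m\frac{f_1(\boldr\boldx)\,f_0(\boldr)}
  {f_0(\boldr\boldx)\,f_1(\boldr)}\,.
\]
The polynomial $g$ is a rescaling of $f$ as in Lemma~\ref{lem:basic}(i).  It
is pure, it has support $\calB$, and $g(\one)=0$.  For
$\boldx\in\RR_{>0}^n$, put $p(\boldx):=\mu_P(\boldr\boldx)$.  Then
\begin{equation}
\label{eqn:w}
  w(\boldx)=1+\frac{f_0(\boldr)}{f_0(\boldr\boldx)}\,g(\boldx)
  =|w(\boldx)|\,e^{\ii(\delta(p(\boldx))-M)}\,,
\end{equation}
where the second equality comes from \eqref{eqn:split}.  Let $Z$ be the
connected component of $\{\boldx\in\RR_{>0}^n\mid g(\boldx)=0\}$ that
contains $\one$, and let $u_l,b_l,h_l$ be as in Lemma~\ref{lem:key}.

\medskip
\emph{Step 1: for all $I,J\in\calB$, the ratio $\boldx^I/\boldx^J$ is
bounded on $Z$.}
On $Z$ we have $w=1$.  The continuous function $\delta(p(\boldx))-M$
therefore takes values in $2\pi\ZZ$ on $Z$, so it is zero there.  Moreover,
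by \eqref{eqn:split},
\[
  \frac{p_m}{1-p_m}\cdot\frac{|\hat f(q_1(p))|}{|\hat f(q_0(p))|}
\]
is a positive constant for $p\in p(Z)$.  Since $|\hat f|$ lies between two
positive constants on $P_0\cup P_1$, the coordinate $p_m$ stays away from
$0$ and $1$ on $p(Z)$.  Hence the closure of $p(Z)$ is a compact subset of
$P^*$ on which $\delta=M$.  It cannot meet a proper face of $P$, so each
$\rho_I$ has a positive minimum on it.  As
$\rho_I(p(\boldx))/\rho_J(p(\boldx))=(\boldr\boldx)^I/(\boldr\boldx)^J$,
the claim follows.

\medskip
\emph{Step 2: each $b_l$ is real and nonzero, and $h_1$ is real.}
If $b_l=0$, then $Z$ contains the ray $\one+te_l$, $t\geq0$, where $e_l$ is
the $l$-th unit vector.  Taking $I,J\in\calB$ with $l\in I\setminus J$, we
contradict Step 1.  So $b_l\neq0$.

Since $\delta\leq M$, \eqref{eqn:w} shows that $\im w(\boldx)\leq0$ for
real $\boldx$ near $\one$, with equality at $\one$.  Therefore
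$b_l=\frac{\partial w}{\partial x_l}(\one)$ is real.  Put
$c_l:=h_l/(b_lb_{l+1})$, and consider the real vector
$v=e_l/b_l-e_{l+1}/b_{l+1}$.  We have $g(\one+tv)=-c_lt^2$, and so
\[
  w(\one+tv)=1-c_lt^2+O(t^3)\,.
\]
It follows that $\im c_l\geq0$ for $l=1,\dots,n-1$.  But the right side of
\eqref{eqn:energy} is real, so $\sum_l|u_l|^2\im c_l=0$.  Since
$u_1=-2b_1\neq0$, we conclude that $c_1$, and hence $h_1$, is real.

\medskip
\emph{Step 3: the contradiction.}
The polynomial $g$ vanishes on the curve
\[
  x_1=1+t\,,\qquad x_2=1-\frac{b_1t}{b_2+h_1t}\,,\qquad
  x_3=\dots=x_n=1\,,
\]
which is real by Step 2.  Let $[0,t_0)$ be the largest interval on which
$x_2$ is finite and positive.  This part of the curve lies in $Z$.  The
vector $(\log x_1,\log x_2)$ is unbounded along it, because either
$t_0=\infty$, or $x_2$ tends to $0$ or $\infty$ as $t\to t_0$.  By Step 1,
however, $\log(\boldx^I/\boldx^J)$ is bounded along it for all
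$I,J\in\calB$.  So the projections of the vectors $e_I-e_J$ to the first two
coordinates do not span $\RR^2$.

Neither of these two coordinates is constant on $P$, so the vertices of $P$
project onto $\{(0,0),(1,1)\}$ or onto $\{(1,0),(0,1)\}$.  In both cases the
sign $\varepsilon=(-1)^{|I\cap\{1,2\}|}$ is the same for all $I\in\calB$.
Thus $g\ev{S\triangle\{1,2\}}=\varepsilon g\ev{S}$ for every $S$, and in
particular
\[
  u_2=0\,,\qquad u_3=\varepsilon g\ev{3}\,,\qquad g\ev{2}=\varepsilon u_1\,.
\]
Now \eqref{eqn:threeterm} with $l=2$ gives $0=2u_1\,g\ev{3}=8b_1b_3$,
contrary to Step 2.
\end{proof}

The hard direction of Theorem~\ref{thm:main} follows, in a quantitative
form.

\begin{proposition}
\label{prop:bound}
Let $f$ be a nonzero pure polynomial, and let $0\leq\beta<\pi$.  Suppose $f$
has a phase function with $|\theta_I-\theta_J|\leq\beta$ for all adjacent
$I,J\in\calB$.  Then for all $\boldr\in\RR_{>0}^n$,
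\[
  |f(\boldr)|\geq\big(\cos\tfrac\beta2\big)^{\dim P}
  \sum_{I}|a_I|\,\boldr^I>0\,.
\]
\end{proposition}

\begin{proof}
We use induction on $\dim P$, the case of a monomial being trivial.  Choose
a variable $x_m$ that occurs in some but not all terms.  For each proper
face $F$, the inductive hypothesis applies to $f_F$.  So by
\eqref{eqn:hat}, $\hat f$ has no zeros on $P_0\cup P_1$.

The sets $P_0$ and $P_1$ are convex and disjoint.  Hence $\hat f$ has a
continuous argument $\Theta$ on their union, with $\Theta(e_I)=\theta_I$ at
one chosen vertex of each.  If $e_I,e_J$ span an edge of $P_0$ or $P_1$,
then $I$ and $J$ are adjacent, by Lemma~\ref{lem:basic}(iii).  The numbers
$\Theta(e_I)-\Theta(e_J)$ and $\theta_I-\theta_J$ then lie in $(-\pi,\pi)$
and are congruent modulo $2\pi$, so they are equal.  The graph of a
polytope is connected, and therefore $\Theta(e_I)=\theta_I$ for all
$I\in\calB$.

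An edge that meets $P^*$ joins a vertex $e_I\in P_0$ to a vertex
$e_J\in P_1$, and on it $\delta=\theta_J-\theta_I$.  By Lemma~\ref{lem:max},
$|\delta|\leq\beta$ throughout $P^*$.  In view of \eqref{eqn:split}, the
angle between $f_0(\boldr)$ and $r_mf_1(\boldr)$ is at most $\beta$.
Projecting both numbers onto the bisector of this angle, we find that
\[
  |f(\boldr)|\geq\cos\tfrac\beta2\cdot
  \big(|f_0(\boldr)|+|r_mf_1(\boldr)|\big)\,.
\]
Now apply the inductive hypothesis to $f_0=f_{P_0}$ and $x_mf_1=f_{P_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\phi\in\RR^n$, let
$f^\phi(\boldx):=f(e^{\ii\phi_1}x_1,\dots,e^{\ii\phi_n}x_n)$.  This
polynomial is pure, and its phase functions are the functions
$\theta_I+\phi(I)$, where $\theta$ is a phase function for $f$.

For (b) $\Rightarrow$ (a), apply Proposition~\ref{prop:bound} to $f^\phi$,
for each $\phi\in\Omega$.

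For (a) $\Rightarrow$ (c), note that $\calS(\Omega)$ is open, connected, and
invariant under positive rescaling of the coordinates.  By
\eqref{eqn:limit}, the nonzero polynomial $f_F$ is a locally uniform limit
of polynomials with no zeros in $\calS(\Omega)$.  By Hurwitz's theorem, it
has no zeros there either.

For (c) $\Rightarrow$ (b), we may assume that $0\in\Omega$, after replacing
$f$ by some $f^\phi$ and translating $\Omega$.  By \eqref{eqn:hat}, $\hat f$
has no zeros on the $2$-skeleton of $P$.  The $2$-skeleton of a polytope is
simply connected, so $\hat f$ has a continuous argument $\Theta$ on it.  Put
$\theta_I:=\Theta(e_I)$.  If $I,J\in\calB$ are adjacent, then $e_I,e_J$ span
an edge $F$, and so \eqref{eqn:main} holds at $\phi=0$.  If it failed
elsewhere in the connected set $\Omega$, its left side would equal $\pi$
for some $\phi\in\Omega$.  The two terms of $f_F=a_I\boldx^I+a_J\boldx^J$
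would then point in opposite directions on $\calS(\{\phi\})$, and we could
choose $\boldr$ to make them cancel.  This contradicts (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sector}]
Take $\Omega=(-\frac\alpha2,\frac\alpha2)^n$.  For adjacent $I,J$, the
difference $\phi(I)-\phi(J)$ ranges over $(-\alpha,\alpha)$.  Thus
\eqref{eqn:main} holds on all of $\Omega$ if and only if
$|\theta_I-\theta_J|\leq\pi-\alpha$.  When $\alpha=\pi$, this says that
$\theta$ is constant, since the graph of $P$ is connected.
\end{proof}

To pass from polynomials to operators, we use the criterion of Borcea and
Br\"and\'en, in the same way as \cite[Section 4]{Purbhoo}.  It is usually
stated for the upper half plane; the form below is obtained by multiplying
all variables by $\ii$.

\begin{theorem}[Borcea--Br\"and\'en {\cite[Theorem 1.1]{BB}}]
\label{thm:BB}
A linear operator $T$ on $\CMA[\boldx]$ of rank at least $2$ preserves
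Hurwitz stability if and only if $T\big(\prod_{l=1}^n(x_l+y_l)\big)$ is
Hurwitz stable, where $T$ is extended $\CC[\boldy]$-linearly.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
First we recall why $G_n$ preserves purity.  For $v,v'\in E$, the operator
$vv'+v'v$ is a scalar.  This defines a nondegenerate symmetric form on $E$,
for which the basis dual to $\{\gamma_l^\pm\}$ is $\{\gamma_l^\mp\}$.
Conjugation by $T\in G_n$ preserves the form, so $T\otimes T$ commutes with
\[
  C:=\sum_{l=1}^n
  \big(\gamma_l^+\otimes\gamma_l^-+\gamma_l^-\otimes\gamma_l^+\big)\,.
\]
The left side of \eqref{eqn:wick} is the coefficient of
$\boldx^I\otimes\boldx^J$ in $C(f\otimes f)$.  Hence $Tf$ is pure whenever
$f$ is.

Now list the variables in the order $x_1,\dots,x_n,y_n,\dots,y_1$.  The
operators $\gamma^\pm$ attached to $x_l$ are the $\CC[\boldy]$-linear
extensions of the original ones.  Those attached to $y_l$ commute with the
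extension of $T$, because $T$ preserves parity.  So this extension lies in
$G_{2n}$.  The polynomial $\prod_l(x_l+y_l)$ is pure, since it represents
the span of the vectors $e_l+(-1)^{n-l}e_{2n+1-l}$, $l\in[n]$.  Therefore
$T\big(\prod_l(x_l+y_l)\big)$ is pure.  Its coefficients are the matrix
entries of $T$, so the theorem follows from Corollary~\ref{cor:sector} and
Theorem~\ref{thm:BB}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Odds and ends}
\label{sec:misc}

The \defn{coamoeba} of $f$ is the set of all $\phi\in\RR^n$ such that $f$
has a zero in $\calS(\{\phi\})$.  Let $\calC(f)$ be its closure.  Johansson
\cite{Johansson} and Nisse and Sottile \cite{NS} proved that for any
polynomial, $\calC(f)$ is the union of the coamoebas of the polynomials
$f_F$, over all faces $F$, including $P$ itself.  For pure polynomials, the
faces of dimension greater than $2$ can be dispensed with.

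\begin{proposition}
If $f$ is a nonzero pure polynomial, then
\[
  \calC(f)=\bigcup_{\dim F\leq2}\calC(f_F)\,.
\]
Each component of $\RR^n\setminus\calC(f)$ is the open polyhedron defined
by the inequalities \eqref{eqn:main}, for some phase function $\theta$.
\end{proposition}

\begin{proof}
The first statement is the equivalence (a) $\Leftrightarrow$ (c) of
Theorem~\ref{thm:main}, applied to small balls.  By (a) $\Rightarrow$ (b),
each component is contained in one of these polyhedra.  The polyhedron is
open and connected, and by (b) $\Rightarrow$ (a) it does not meet
$\calC(f)$, so it equals the component.
\end{proof}

Purity cannot be replaced here by the condition on the support in
Lemma~\ref{lem:basic}(iii).  The basis generating polynomial of the Fano
matroid satisfies that condition and has nonnegative coefficients, but it
is not stable \cite{COSW}.

\bigskip

Next we consider two-step flags $V\subset W$ in which both subspaces are
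totally nonnegative.  Bloch and Karp \cite{BK} showed that when the
dimensions are not consecutive, such a flag need not be totally nonnegative
in Lusztig's sense.  Stability does not see this distinction.

\begin{proposition}
Let $V\subsetneq W$ be subspaces of $\CC^n$, represented by polynomials
$f^V$ and $f^W$ with nonnegative coefficients.  Then $f^V+f^W$ is Hurwitz
stable if and only if $\dim W-\dim V\leq2$.
\end{proposition}

\begin{proof}
Let $k=\dim V$ and $d=\dim W-k$.  We identify polynomials with elements of
the exterior algebra.  If $d=1$, then $f^W=f^V\wedge v$ for a vector $v$.
Thus $f^W+x_{n+1}f^V=f^V\wedge(v+x_{n+1})$ represents a point of
$\Gr(k+1,n+1)$.  It is Hurwitz stable by Corollary~\ref{cor:sector}, and we
set $x_{n+1}=1$.

If $d=2$, then $f^V+f^W=(1+vv')f^V$ for some $v,v'$ in the span of
$\gamma_1^+,\dots,\gamma_n^+$.  The operator $1+vv'$ has inverse $1-vv'$,
and it conjugates $\gamma\in E$ to $\gamma+[vv',\gamma]\in E$.  So it lies
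in $G_n$.  Hence $f^V+f^W$ is pure, and Corollary~\ref{cor:sector} applies.

If $d\geq3$, set every variable equal to $z$.  We get $z^k(c+c'z^d)$ with
$c,c'>0$, and this has a root of argument $\pi/d<\pi/2$.
\end{proof}

\bigskip

We finish with two sources of nonnegative Pfaffians.  Let
$\kappa:(0,\infty)\to(0,\infty)$ be nonincreasing and convex, let
$t_1<\dots<t_n$, and let $A$ be the skew-symmetric matrix with
$A_{jl}=\kappa(t_l-t_j)$ for $j<l$.  Johnson \cite{Johnson} recently proved
that every such matrix of even order has positive Pfaffian.  Principal
submatrices of $A$ have the same form, so by Corollary~\ref{cor:sector} the
polynomial \eqref{eqn:pfaffian} is Hurwitz stable.

The second source is statistical mechanics.  A random vector
$\sigma\in\{-1,1\}^n$ has \defn{Pfaffian correlations} if
$f(\boldx)=\sum_I\mathbb{E}[\sigma^I]\boldx^I$ is of the form
\eqref{eqn:pfaffian}.  The standard example is given by the boundary spins
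of a planar Ising model.  For these distributions, nonnegativity of the
correlations is enough to give the Lee--Yang property, with no assumption
about an underlying graph or interaction.

\begin{proposition}
Suppose $\sigma$ has Pfaffian correlations, and $\mathbb{E}[\sigma^I]\geq0$
for all $I\subset[n]$.  Then
$\mathbb{E}[e^{z_1\sigma_1+\dots+z_n\sigma_n}]\neq0$ whenever
$\re z_1,\dots,\re z_n>0$.
\end{proposition}

\begin{proof}
Since $e^{z_l\sigma_l}=\cosh z_l\cdot(1+\sigma_l\tanh z_l)$, the expectation
equals
\[
  f(\tanh z_1,\dots,\tanh z_n)\prod_{l=1}^n\cosh z_l\,.
\]
If $\re z>0$, then $\cosh z\neq0$ and $\re\tanh z>0$.  The polynomial $f$ is
nonzero, and it is Hurwitz stable by Corollary~\ref{cor:sector}.
\end{proof}

We do not know whether every pure polynomial with nonnegative coefficients
is a limit of matching polynomials of planar graphs with nonnegative edge
weights, in which only boundary vertices may be unmatched.  If so, the
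Heilmann--Lieb theorem would give a second proof of the case $\alpha=\pi$ of
Corollary~\ref{cor:sector}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
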